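\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\def\e{\varepsilon}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Law{\mathcal L}
\def\T{\mathsf T}
\def\Aut{\mathrm{Aut}}
\def\Inn{\overline{\mathrm{Inn}}}
\def\Out{\mathrm{Out}}
\def\At{\mathrm{At}}
\def\obs{\mathrm{obs}}

\begin{document}

\title[Extremely amenable groups and entropy]{Extremely amenable groups related to Bernoulli shifts and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the centralizer of a Bernoulli shift, with the weak topology, is a L\'evy group and hence is extremely amenable. This holds for the Bernoulli shifts of a countably infinite group $\Gamma$ if and only if $\Gamma$ is amenable. More generally, the centralizer of every free ergodic action of positive entropy of an amenable group has a canonical closed normal L\'evy subgroup, the group of approximately inner automorphisms. We describe this subgroup intrinsically and show that its fixed algebra is the Pinsker algebra. The quotient group, and with it the universal minimal flow of the centralizer, is unchanged when the action is multiplied by a Bernoulli shift. An action is Bernoulli exactly when the flip of its square is approximately inner. Finally, we answer a question of Giordano and Pestov by showing that the group of non-singular transformations is not amenable in the uniform topology.
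\end{abstract}

\maketitle

\section{Introduction}

A topological group is \emph{amenable} if each of its non-empty compact convex affine flows contains a fixed point, and \emph{extremely amenable} if this is true of all its non-empty compact flows. Gromov and Milman \cite{GM} obtained the second property from concentration of measure. It holds for every \emph{L\'evy group}, that is, a group with an increasing sequence of compact subgroups whose union is dense and whose Haar measures concentrate.

Giordano and Pestov \cite{GP} showed that concentration in a symmetry group can detect hyperfiniteness. Extending work of de la Harpe \cite{dlH}, they characterized injective von Neumann algebras through their unitary groups, and amenable equivalence relations through their full groups. They also proved that the group $\Aut(X,\mu)$ of measure-preserving transformations is a L\'evy group. Their questions on groups of measurable maps and on concentration to a non-trivial space were later taken up in \cite{PS} and \cite{Sch}.

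Besides injective factors and amenable relations, there is a third classical family of objects with a complete classification: the Bernoulli shifts. The symmetry group of a measure-preserving action is its centralizer in $\Aut(X,\mu)$. Melleray and Tsankov \cite{MT} proved that the centralizer of a generic transformation is extremely amenable. In that case the entropy is zero and the centralizer is abelian. The centralizer of a Bernoulli shift of $\Z$ is a very different group. Its centre consists of the powers of the shift \cite{Ru}. For the uniform measure on a finite alphabet it contains the automorphism group of the topological full shift, which has non-abelian free subgroups \cite{BLR} and whose amenable radical is its centre \cite{FST}.

We prove that the centralizer of every non-trivial Bernoulli shift of a countably infinite amenable group is a L\'evy group, with respect to a chain of finite subgroups. For a non-amenable acting group the centralizer is not even amenable (Theorem \ref{bernoulli}). A Ramsey theorem for stationary codes follows (Corollary \ref{ramsey}).

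The result on Bernoulli shifts is a special case of a theorem about all systems of positive entropy. By Austin's weak Pinsker theorem \cite{Au}, such a system is the product of a Bernoulli shift and a factor of arbitrarily small entropy. These factors are far from canonical. Kalikow \cite{Ka} found a non-Bernoulli transformation in which two factors with Bernoulli complements have trivial intersection. We show that, taken together, they nevertheless determine a canonical group. Call an automorphism \emph{inner} if it acts trivially on some factor with a Bernoulli complement. The closure of the set of inner automorphisms is a normal subgroup of the centralizer, it is a L\'evy group, and the sets it fixes are exactly those of the Pinsker algebra (Theorem \ref{main}). The quotient by this subgroup carries all minimal flows of the centralizer, and it can be computed in factors of arbitrarily small entropy (Theorem \ref{out}). By analogy with Connes' characterization of the hyperfinite $II_1$ factor \cite{Co}, a system is Bernoulli if and only if its flip is approximately inner (Theorem \ref{flip}).

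Concentration enters twice. Maurey's phenomenon for symmetric groups \cite{Mau}, in the weighted form of \cite{GP}, applies to finite groups that permute names along Rokhlin towers. These groups are measurable relatives of the marker automorphisms of symbolic dynamics \cite{BLR}. Marton's transportation inequality \cite{Mar} shows that conditioning on a factor of small entropy, such as one carrying the towers, costs little. The role of concentration of names in Ornstein theory is well established, see \cite{MSh,Au}. What we add is the passage to concentration in the group.

In the last section we settle the question, raised in \cite[Subsection 6.1]{GP}, whether the group $\Aut^\ast(X,\mu)$ of non-singular transformations is amenable in the uniform topology. It is not.

\section{Concentration and entropy}

\subsection{L\'evy groups}
Let $K$ be a finite group with normalized counting measure $m$, and let $d$ be a pseudometric on $K$. Put
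\[
\obs(K,d)=\sup_f\iint\abs{f(k)-f(l)}\,dm(k)\,dm(l),
\]
where $f$ runs over the real $1$-Lipschitz functions. Taking $f=d(\cdot,S)$ gives
\[
r\,m(S)\,m\{k\colon d(k,S)\geq r\}\leq\obs(K,d)\qquad(\emptyset\neq S\subseteq K,\ r>0).
\]
Thus a group with a compatible right-invariant metric $d$ is a L\'evy group if it has an increasing sequence of finite subgroups $K_n$ with dense union and $\obs(K_n,d)\to0$. We then say that it is \emph{finitely L\'evy}. Such a group is extremely amenable \cite{GM}, see also \cite[Section 2]{GP}.

For two pseudometrics on $K$ we have
\begin{equation}\label{compare}
d\leq L\rho+\e\quad\Longrightarrow\quad\obs(K,d)\leq L\,\obs(K,\rho)+\e.
\end{equation}
Indeed, if $f$ is $1$-Lipschitz for $d$, the function $k\mapsto\min_l(f(l)+L\rho(k,l))$ is $L$-Lipschitz for $\rho$ and lies between $f-\e$ and $f$.

The next lemma is a weak form of the estimates of \cite{Mau} and \cite[Subsection 2.2]{GP}.

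\begin{lemma}\label{maurey}
Let $w$ be a measure of mass at most one on a finite set $\Omega$. Suppose that $\Omega$ is divided into classes, and that points in the same class have the same mass. Let $K$ be the group of all permutations preserving each class, and put $\rho(k,l)=w\{\omega\colon k\omega\neq l\omega\}$. Then $\obs(K,\rho)\leq3(\max_\omega w(\omega))^{1/2}$.
\end{lemma}

\begin{proof}
Enumerate $\Omega$ and reveal the values $k\omega_1,k\omega_2,\ldots$ in turn. Given the earlier values, any two possible values of $k\omega_i$ are interchanged by composing $k$ with a transposition. This bijection moves $k$ by $2w(\omega_i)$. The martingale differences of a $1$-Lipschitz function $f$ are therefore bounded by $2w(\omega_i)$, and $\operatorname{Var}f\leq4\sum_iw(\omega_i)^2\leq4\max w$. The double integral defining $\obs$ is at most $(2\operatorname{Var}f)^{1/2}$.
\end{proof}

The subgroups we construct will be nested only approximately.

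\begin{lemma}\label{nested}
Let $G$ be a Polish group with a compatible right-invariant metric $d$. Let $K_n$ be finite subgroups such that $\obs(K_n,d)\to0$ and $d(g,K_n)\to0$ for all $g\in G$. Suppose there are homomorphisms $\theta_n\colon K_n\to K_{n+1}$ with $d(\theta_n(k),k)\leq2^{-n}$ for all $k\in K_n$. Then $G$ is finitely L\'evy.
\end{lemma}

\begin{proof}
For $k\in K_n$, both the sequence $(\theta_m\cdots\theta_n(k))_m$ and the sequence of its inverses are $d$-Cauchy. A Polish group is complete in its two-sided uniformity, so the sequence has a limit $\phi_n(k)$. The maps $\phi_n$ are homomorphisms, $\phi_{n+1}\theta_n=\phi_n$, and $d(\phi_n(k),k)\leq2^{1-n}$. Hence the groups $\phi_n(K_n)$ increase and have dense union. Since $\phi_n$ sends Haar measure to Haar measure, $\obs(\phi_n(K_n),d)\leq\obs(K_n,d)+2^{2-n}$.
\end{proof}

\subsection{Systems and their centralizers}
Throughout, $\Gamma$ is a countably infinite group. It is assumed amenable except in Subsection \ref{char}. A \emph{system} is a measure-preserving action of $\Gamma$ on a standard probability space $(X,\mu)$. Null sets are ignored, and factors are identified with invariant $\sigma$-algebras. The \emph{centralizer} $C(X)$ is the Polish group of automorphisms of $(X,\mu)$ that commute with $\Gamma$, with the weak topology. For a factor $Y$, the subgroup acting trivially on $Y$ is denoted by $C(X|Y)$.

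An \emph{observable} is a measurable map $\xi$ from $X$ to a finite set. Its \emph{name} over a finite set $F\subset\Gamma$ is $\xi^F(x)=(\xi(sx))_{s\in F}$. The pseudometrics
\[
d_\xi(g,h)=\mu\{x\colon\xi(gx)\neq\xi(hx)\}
\]
are right-invariant and generate the topology of $C(X)$. We fix a refining sequence of observables $\xi_1,\xi_2,\ldots$ generating the $\sigma$-algebra of $X$, and use the metric $d=\sum_i2^{-i}d_{\xi_i}$. Note that $d\leq d_{\xi_m}+2^{-m}$.

The entropy $h(W)$ of a factor $W$ is the supremum, over $W$-measurable observables $\omega$, of $\lim H(\omega^F)/\abs F$, the limit being taken along a left F{\o}lner sequence. The \emph{Pinsker algebra} is the largest factor of entropy zero.

The Bernoulli shift with base $D$ is the product space $D^\Gamma$ with the action $(sz)_t=z_{ts}$. It commutes with the \emph{opposite shifts} $r_s$, given by $(r_sz)_t=z_{st}$. We call a factor $Y$ of $X$ a \emph{splitting} if $X$ is isomorphic over $Y$ to $Y\times D^\Gamma$ for some $D$.

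We use the following results. In (A)--(D), the system $X$ is free and ergodic.

\begin{itemize}
\item[(A)] (Ornstein and Weiss \cite{OW}; see also \cite[Chapter 4]{KL}.) For every finite $E\subset\Gamma$ and $\delta>0$ there are finitely many finite sets $F_j\subset\Gamma$ and measurable sets $V_j\subset X$ such that the sets $sV_j$, $s\in F_j$, are all disjoint, and those with $Es\subset F_j$ have total measure greater than $1-\delta$.
\item[(B)] (Ornstein and Weiss \cite{OW}.) Bernoulli shifts of equal entropy are isomorphic. If the process of every observable on $X$ is a limit, in Ornstein's distance $\bar d$, of factors of Bernoulli shifts, then $X$ is Bernoulli.
\item[(C)] (Austin \cite{Au}.) For every factor $W$ of finite entropy and every $\e>0$, there is a splitting $Y\supseteq W$ with $h(Y)<h(W)+\e$.
\item[(D)] (Thouvenot \cite{Th}; Danilenko and Park \cite{DP}.) A free splitting of $X$ is also a splitting of each factor of $X$ that contains it.
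\end{itemize}

For probability measures on a finite product $A^F$, let $\T$ be the transportation distance associated with the unnormalized Hamming metric. It is jointly convex.

\begin{itemize}
\item[(E)] (Marton \cite{Mar}.) If $q$ is a probability measure on $A$ and $\pi$ is one on $A^F$, then $\T(\pi,q^F)^2\leq\frac12\abs F\,\mathrm{KL}(\pi\|q^F)$, where $\mathrm{KL}$ is the relative entropy.
\end{itemize}

Let $X=Y\times D^\Gamma$. By (B) we may, and always will, take $D$ to be a finite or countable product of non-trivial finite probability spaces with full support. An \emph{alphabet} is the product $(B,q)$ of finitely many of these spaces, and $\zeta_B(y,z)$ denotes the $B$-component of $z_e$. An observable is \emph{local} if it has the form
\[
\xi(x)=\varphi\bigl(\alpha(y),\zeta_B^E(x)\bigr),\qquad x=(y,z),
\]
where $\alpha$ is an observable on $Y$ and $E\ni e$ is a finite subset of $\Gamma$, called the \emph{window}. Every observable agrees with a local one outside a set of arbitrarily small measure.

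\subsection{Conditioning on a factor of small entropy}
Let $W$ be a factor of $X$. A \emph{joining over $W$} is a $\Gamma$-invariant coupling $\lambda$ of $\mu$ with itself such that $\lambda(S\times S^c)=0$ for all $S\in W$. For observables with values in the same set, the relative Ornstein distance is
\[
\bar d_W(\xi,\eta)=\inf_\lambda\lambda\{(x,x')\colon\xi(x)\neq\eta(x')\},
\]
where $\lambda$ runs over the joinings over $W$. For trivial $W$ this is $\bar d$. Changing one of the observables on a set of measure $\e$ changes $\bar d_W$ by at most $\e$.

In the following proposition no relation between $Y$ and $W$ is assumed, and $X$ need not be ergodic.

\begin{proposition}\label{small}
Let $Y$ be a splitting of $X$, and let $\xi,\eta$ be local observables with window $E$. For every factor $W$ of $X$,
\[
\bar d_W(\xi,\eta)\leq\bar d_Y(\xi,\eta)+\abs E\sqrt{2h(W)}.
\]
\end{proposition}

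\begin{proof}
Let $(B,q)$ be an alphabet serving both observables, and write $\zeta=\zeta_B$. Fix a $W$-measurable observable $\omega$ and a finite set $F\subset\Gamma$. We denote conditional laws by $\Law(\cdot\mid\cdot)$. The name $\zeta^{EF}$ has law $q^{EF}$ and is independent of $Y$. Therefore
\[
\E\,\mathrm{KL}\bigl(\Law(\zeta^{EF}\mid Y,\omega^F)\,\big\|\,q^{EF}\bigr)
=H(\zeta^{EF}\mid Y)-H(\zeta^{EF}\mid Y,\omega^F)\leq H(\omega^F).
\]
For fixed $y$, the name $\xi^F$ is an $\abs E$-Lipschitz function of $\zeta^{EF}$. By (E) and Jensen's inequality,
\[
\E\,\T\bigl(\Law(\xi^F\mid Y,\omega^F),\Law(\xi^F\mid Y)\bigr)\leq\abs E\sqrt{\abs{EF}H(\omega^F)/2}.
\]
The same holds for $\eta$. Disintegrating a joining over $Y$ shows that
\[
\E\,\T\bigl(\Law(\xi^F\mid Y),\Law(\eta^F\mid Y)\bigr)\leq\abs F\,\bar d_Y(\xi,\eta).
\]
Now use the triangle inequality, and then integrate out $Y$ by convexity. We obtain
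\[
\frac1{\abs F}\,\E\,\T\bigl(\Law(\xi^F\mid\omega^F),\Law(\eta^F\mid\omega^F)\bigr)\leq c_F,
\]
where $c_F=\bar d_Y(\xi,\eta)+\abs E\sqrt{2\abs{EF}H(\omega^F)}/\abs F$.

On each atom of $\omega^F$ choose an optimal coupling of the two laws, and lift it to $X\times X$ using the conditional measures of $\mu$. This gives a coupling $\lambda_F$ of $\mu$ with itself. The averaged coupling $\abs F^{-1}\sum_{s\in F}(s\times s)_\ast\lambda_F$ gives measure zero to $\{\omega(x)\neq\omega(x')\}$ and measure at most $c_F$ to $\{\xi(x)\neq\eta(x')\}$.

The couplings form a compact space under convergence on measurable rectangles. Any cluster point of the averaged couplings along a F{\o}lner sequence is $\Gamma$-invariant, and $\limsup c_F\leq\bar d_Y(\xi,\eta)+\abs E\sqrt{2h(W)}$. Finally, let $\omega$ run through a refining sequence that generates $W$, and take a cluster point again. The result is a joining over $W$ satisfying the required bound.
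\end{proof}

\section{Groups associated with Rokhlin towers}\label{towers}

In this section $X=Y\times D^\Gamma$, where $(Y,\nu)$ is free and ergodic and $D$ is non-trivial. Approximating $\xi_m$ by a local observable, we find for every $\e>0$ a non-trivial alphabet $B_0$ and a constant $L$ such that
\begin{equation}\label{lip}
d(g,h)\leq L\,d_{\zeta_{B_0}}(g,h)+\e\qquad\text{for all }g,h\in C(X|Y).
\end{equation}

\subsection{Tower groups}
A \emph{tower} over $Y$ is a finite family $\mathcal T=(F_j,V_j)_j$, with $F_j\subset\Gamma$ finite and non-empty and $\nu(V_j)>0$, such that the sets $sV_j$, $s\in F_j$, are all disjoint. The \emph{tiles} of a point $y\in Y$ are the sets $F_jt$ with $ty\in V_j$. They are pairwise disjoint subsets of $\Gamma$.

For an alphabet $(B,q)$, the \emph{tower group} is
\[
K(\mathcal T,B)=\prod_j\Aut(B^{F_j},q^{F_j}),
\]
each factor being the group of all measure-preserving permutations. An element $k=(k_j)$ acts on $x=(y,z)$ as follows. On each tile $F_jt$ of $y$, the word $(\zeta_B(stx))_{s\in F_j}$ is replaced by its image under $k_j$. Nothing else is changed. This action preserves $\mu$ and commutes with $\Gamma$, so $K(\mathcal T,B)$ is a finite subgroup of $C(X|Y)$. Enlarging the alphabet enlarges the group.

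Let $E\ni e$ be finite, let $\alpha$ be an observable on $Y$, and let $\delta>0$. Write $F^\circ=\{s\in F\colon Es\subset F\}$. A tower is \emph{$(E,\alpha,\delta)$-fine} if
\[
\sum_j\abs{F_j^\circ}\nu(V_j)>1-\delta,
\]
and if, for every $j$, $\abs{F_j}>1/\delta$ and $\alpha^{F_j}$ is constant on $V_j$. Such towers exist: apply (A) to a superset of $E$ with more than $1/\delta$ elements, discard the shapes containing no translate of it, and subdivide the bases.

A statement holds for \emph{all sufficiently fine tower groups} if there are $B_0,E,\alpha,\delta$ such that it holds for $K(\mathcal T,B)$ whenever $B$ includes $B_0$ and $\mathcal T$ is $(E,\alpha,\delta)$-fine. Finitely many such statements can always be satisfied together.

\begin{lemma}\label{conc}
For every $\e>0$, all sufficiently fine tower groups $K$ satisfy $\obs(K,d)<2\e$.
\end{lemma}

\begin{proof}
Take $B_0$ and $L$ as in \eqref{lip}, and let $p<1$ be the largest mass of a point of $B_0$. On the disjoint union of the sets $B^{F_j}$ put the measure $w(j,u)=\abs{F_j}\nu(V_j)q^{F_j}(u)$. Its total mass is at most one, and its atoms have mass at most $p^{1/\delta}$. The group $K$ is of the kind considered in Lemma \ref{maurey}, the classes being the level sets of the measures $q^{F_j}$. Moreover $d_{\zeta_{B_0}}\leq\rho$. By \eqref{compare}, $\obs(K,d)\leq3Lp^{1/(2\delta)}+\e$.
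\end{proof}

\subsection{From joinings to permutations}
The next result is in the spirit of Ornstein's copying arguments. Birkhoff's theorem on doubly stochastic matrices plays the part of the marriage lemma.

\begin{proposition}\label{copy}
Let $\xi,\eta$ be observables with values in the same set, and let $\e>0$. Every sufficiently fine tower group contains an element $k$ with
\[
\mu\{\xi\circ k\neq\eta\}<\bar d_Y(\xi,\eta)+\e.
\]
\end{proposition}

We isolate the finite part of the argument.

\begin{lemma}\label{birkhoff}
Let $c\colon B^F\times B^F\to\mathbb R$ be $M$-Lipschitz in each variable for the Hamming metric, and let $\pi$ be a coupling of $q^F$ with itself. There is a permutation $k$ of $B^F$ preserving $q^F$ such that
\[
\int c(ku,u)\,dq^F(u)\leq\int c\,d\pi+2M\sqrt{\abs B\abs F}.
\]
\end{lemma}

\begin{proof}
Divide $B^F$ into type classes $\tau$ according to the vector $N_\tau$ of letter counts, and let $m_\tau$ be the uniform measure on $\tau$. Then $q^F=\sum_\tau q^F(\tau)m_\tau$. Two classes $\tau,\tau'$ contain words at distance $\frac12\|N_\tau-N_{\tau'}\|_1$. Applying the same random permutation of $F$ to both words shows that $\T(m_\tau,m_{\tau'})\leq\frac12\|N_\tau-N_{\tau'}\|_1$. Under $q^F$, the number of occurrences of a letter $b$ has variance at most $\abs Fq(b)$. Consequently
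\begin{equation}\label{types}
\sum_\tau q^F(\tau)\,\T(m_\tau,q^F)\leq\frac12\sum_{b\in B}\sqrt{2\abs Fq(b)}\leq\sqrt{\abs B\abs F}.
\end{equation}

Glue an optimal coupling of $q^F$ and $m_\tau$ to each side of $\pi$. This gives a coupling of $m_\tau$ with itself for which the integral of $c$ is at most $\int c\,d\pi+2M\,\T(m_\tau,q^F)$. By Birkhoff's theorem this coupling is an average of graphs of permutations of $\tau$. One of these permutations satisfies the same bound. Choose one for each $\tau$. Together they form a permutation preserving $q^F$, and \eqref{types} gives the estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{copy}]
By approximation we may assume that $\xi$ and $\eta$ are local, with common data $B,E,\alpha$. Let $\mathcal T$ be an $(E,\alpha,\delta)$-fine tower. It suffices to find $k$ in $K(\mathcal T,B)$. Write $\zeta=\zeta_B$.

Suppose that $y\in V_j$ and $s\in F_j^\circ$. Then $\xi(sx)$ and $\eta(sx)$ are functions $\xi_{j,s}(u)$ and $\eta_{j,s}(u)$ of the word $u=\zeta^{F_j}(x)$, and they depend only on the restriction of $u$ to $Es$. The function
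\[
c_j(u,u')=\#\{s\in F_j^\circ\colon\xi_{j,s}(u)\neq\eta_{j,s}(u')\}
\]
is therefore $\abs E$-Lipschitz in each variable.

Choose a joining $\lambda$ over $Y$ with $\lambda\{\xi(x)\neq\eta(x')\}<\bar d_Y(\xi,\eta)+\e/2$. Let $\pi_j$ be the law under $\lambda$ of $(\zeta^{F_j}(x),\zeta^{F_j}(x'))$, given that the common $Y$-coordinate lies in $V_j$. Both marginals of $\pi_j$ equal $q^{F_j}$. Since $\lambda$ is invariant and the levels of the tower are disjoint,
\[
\sum_j\nu(V_j)\int c_j\,d\pi_j\leq\lambda\{\xi(x)\neq\eta(x')\}.
\]
Let $k_j$ be the permutation that Lemma \ref{birkhoff} provides for $c_j$ and $\pi_j$, and put $k=(k_j)$. Using $\abs{F_j}>1/\delta$, we get
\begin{align*}
\mu\{\xi\circ k\neq\eta\}
&\leq\delta+\sum_j\nu(V_j)\int c_j(k_ju,u)\,dq^{F_j}(u)\\
&<\delta+\bar d_Y(\xi,\eta)+\e/2+2\abs E\sqrt{\abs B\delta}.
\end{align*}
This is less than $\bar d_Y(\xi,\eta)+\e$ when $\delta$ is small.
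\end{proof}

\subsection{Passing to a smaller factor}
Suppose that $Y=Y'\times(B')^\Gamma$, with $Y'$ free and $B'$ finite. Then $Y'$ is a splitting of $X$ with base $B'\times D$, and it has its own tower groups.

\begin{lemma}\label{descend}
Let $K$ be a tower group over $Y$, and let $\e>0$. For every sufficiently fine tower group $K'$ over $Y'$ there is a homomorphism $\theta\colon K\to K'$ with $d(\theta(k),k)<2\e$ for all $k\in K$.
\end{lemma}

\begin{proof}
Write $K=K(\mathcal T,B)$ with $\mathcal T=(F_j,V_j)_{j=1}^J$. Put $P=\bigcup_jF_j$ and $Q=P^{-1}PP^{-1}$. Let $\beta$ be the observable on $Y$ equal to $j$ on $V_j$ and to $0$ elsewhere. Here we may assume that the $V_j$ are disjoint: replacing $(F_j,V_j)$ by $(F_js^{-1},sV_j)$ with $s\in F_j$ does not change $K$, so we arrange from the outset that $e\in F_j$.

Fix $\delta>0$. Choose an observable $\beta'\colon Y\to\{0,\ldots,J\}$, local for the decomposition $Y=Y'\times(B')^\Gamma$ with data $\alpha',E'$, such that $\nu\{\beta\neq\beta'\}<\delta$. Let $\mathcal T'$ be an $((E'\cup P)Q,\alpha',\delta)$-fine tower over $Y'$.

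Let $y\in Y$ lie over $y'\in Y'$, and let $R$ be a $\mathcal T'$-tile of $y'$. Call $t\in\Gamma$ a \emph{candidate} in $R$ if $(E'\cup P)t\subset R$ and $\beta'(ty)=j\neq0$. Attach to it the set $F_jt$. Retain a candidate if its set is disjoint from the sets of all other candidates. Define $\theta(k)$ by applying $k_j$ to the $B$-word on each retained set $F_jt$.

The retained candidates in $R$ are determined by the member of $\mathcal T'$ from which $R$ comes and by the $B'$-word on $R$. The map $\theta(k)$ changes neither. Hence $\theta$ is a homomorphism from $K$ to $K(\mathcal T',B'\times B)$. Both $k$ and $\theta(k)$ belong to $C(X|Y)$ and alter only $B$-components.

Suppose that $\beta(ty)=\beta'(ty)$ for all $t\in Q$, and that $(E'\cup P)Q$ lies in a single tile of $y'$. This fails with probability at most $(\abs Q+1)\delta$. The candidates in $Q$ are then exactly the $t\in Q$ with $ty\in\bigcup_jV_j$, and their sets are true $\mathcal T$-tiles, hence disjoint. If $F_jt$ contains $e$, then $t\in P^{-1}\subset Q$, and any set $F_{j'}t'$ meeting it has $t'\in Q$. So a retained set contains $e$ if and only if a $\mathcal T$-tile does, and in that case they have the same $j$ and $t$. Thus $\zeta_B(\theta(k)x)=\zeta_B(kx)$.

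By \eqref{lip}, $d(\theta(k),k)\leq L(\abs Q+1)\delta+\e$. Neither $L$ nor $Q$ depends on $\delta$, which proves the lemma.
\end{proof}

\section{Centralizers of systems of positive entropy}

\subsection{Approximately inner automorphisms}

\begin{definition}
An automorphism $g\in C(X)$ is \emph{inner} if $g\in C(X|Y)$ for some splitting $Y$. The closure of the set of inner automorphisms is denoted by $\Inn(X)$, and its elements are called \emph{approximately inner}.

An automorphism $g$ is \emph{asymptotically trivial} if, for every observable $\xi$ and every $\e>0$, there is $\delta>0$ such that $\bar d_W(\xi,\xi\circ g)<\e$ for all factors $W$ with $h(W)<\delta$. The set of these automorphisms is denoted by $\At(X)$.
\end{definition}

The definition does not make it apparent that $\Inn(X)$ is a group. This is part of our main result.

\begin{theorem}\label{main}
Let $X$ be a free ergodic action of a countably infinite amenable group, with $0<h(X)\leq\infty$.
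\begin{enumerate}
\item $\Inn(X)$ is a closed normal subgroup of $C(X)$, and it equals $\At(X)$.
\item $\Inn(X)$ is finitely L\'evy, and so is extremely amenable.
\item The sets fixed by $\Inn(X)$ are exactly those of the Pinsker algebra.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{inclusion}
For every system, $\Inn(X)\subseteq\At(X)$.
\end{lemma}

\begin{proof}
Let $Y$ be a splitting and $g\in C(X|Y)$. The law of $(gx,x)$ is a joining over $Y$, so $\bar d_Y(\xi,\xi\circ g)=0$. Approximate $\xi$ and $\xi\circ g$ within $\e$ by local observables with a common window $E$. By Proposition \ref{small},
\[
\bar d_W(\xi,\xi\circ g)\leq4\e+\abs E\sqrt{2h(W)}
\]
for every factor $W$. Thus $g\in\At(X)$. The set $\At(X)$ is closed, because
$\abs{\bar d_W(\xi,\xi\circ g)-\bar d_W(\xi,\xi\circ g')}\leq d_\xi(g,g')$ for all $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first choose free factors $Y_1\supset Y_2\supset\cdots$ with $0<h(Y_n)<1/n$ and
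\begin{equation}\label{chain}
X=Y_1\times D^\Gamma,\qquad Y_n=Y_{n+1}\times B_{n+1}^\Gamma,
\end{equation}
where all the bases are non-trivial and each $B_{n+1}$ is finite. By (C), a free ergodic system of positive entropy has a splitting of arbitrarily small entropy with non-trivial complement. By (B), we can move a small non-trivial Bernoulli direct factor from the complement into the splitting. The splitting then becomes free and has positive entropy. Repeating this step gives \eqref{chain}.

The groups $C(X|Y_n)$ increase. Let $G$ be the closure of their union. It is a closed subgroup, and $G\subseteq\Inn(X)\subseteq\At(X)$. Fix a dense sequence $(g_i)$ in $\At(X)$. By Lemma \ref{conc}, Proposition \ref{copy} and Lemma \ref{descend}, we can choose inductively tower groups $K_n$ over $Y_n$ with the following properties.
\begin{itemize}
\item[(i)] $\obs(K_n,d)<1/n$.
\item[(ii)] For all $i,m\leq n$ there is $k\in K_n$ with
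$d_{\xi_m}(k,g_i)<\bar d_{Y_n}(\xi_m,\xi_m\circ g_i)+1/n$.
\item[(iii)] If $n>1$, there is a homomorphism $K_{n-1}\to K_n$ that moves each element by at most $2^{1-n}$.
\end{itemize}
Each $g_i$ is asymptotically trivial and $h(Y_n)\to0$. So (ii) gives $\limsup_nd(g_i,K_n)\leq2^{-m}$ for every $m$. Hence $d(g,K_n)\to0$ for all $g\in\At(X)$. Since $K_n\subset G$, we conclude that
\[
G=\Inn(X)=\At(X).
\]
The centralizer permutes the splittings, so this subgroup is normal. This proves (1), and (2) follows from Lemma \ref{nested}.

To prove (3), note that $C(X|Y_n)$ contains the opposite shifts of the Bernoulli complement of $Y_n$, and that these act ergodically on the complement. A set fixed by $G$ therefore belongs to $\bigcap_nY_n$, which is a factor of entropy zero. Conversely, let $\Pi$ be the Pinsker algebra, let $\xi$ be $\Pi$-measurable, and let $g\in\At(X)$. Then $\bar d_\Pi(\xi,\xi\circ g)=0$. Under every joining over $\Pi$ we have $\xi(x)=\xi(x')$, so $\bar d_\Pi(\xi,\xi\circ g)=\mu\{\xi\neq\xi\circ g\}$. Thus $\xi\circ g=\xi$.
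\end{proof}

\subsection{Minimal flows of the centralizer}
For $X$ as in Theorem \ref{main}, define the Polish group $\Out(X)=C(X)/\Inn(X)$.

\begin{theorem}\label{out}
Let $X$ be as in Theorem \ref{main}.
\begin{enumerate}
\item The action of $C(X)$ on each of its minimal flows factors through $\Out(X)$. In particular, the two groups have the same universal minimal flow.
\item If $Y$ is a free splitting of positive entropy, the map $g\mapsto g\times\mathrm{id}$ induces an isomorphism of topological groups $\Out(Y)\to\Out(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) In a minimal flow, the set of points fixed by $\Inn(X)$ is closed, non-empty by extreme amenability, and invariant by normality. It is therefore the whole flow.

(2) A splitting of $Y$ is a splitting of $X$, so the induced homomorphism is well defined and continuous. If $g\times\mathrm{id}\in\At(X)$, then projecting joinings to $Y\times Y$ shows that $g\in\At(Y)$. So the homomorphism is injective. By the open mapping theorem for Polish groups, it remains to prove surjectivity. For this we may replace $Y$ by a smaller free splitting and assume that $0<h(Y)<h(X)$.

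Let $g\in C(X)$. Choose a free splitting $W$ of $Y$ with $h(W)<h(Y)/2$. By (C), the factor $W\vee gW$ lies in a splitting of $X$ of entropy less than $h(Y)$. By (B) we can enlarge that splitting to a splitting $Y'$ with $h(Y')=h(Y)$. By (D), both $W$ and $gW$ are splittings of $Y'$.

The chains $W\subset Y\subset X$ and $W\subset Y'\subset X$ are each obtained from $W$ by multiplying by two Bernoulli shifts, and the corresponding entropies agree. By (B) there is $k_1\in C(X|W)$ with $k_1Y=Y'$. Likewise there is $k_2\in C(X|gW)$ with $k_2gY=Y'$. The automorphism $k_1^{-1}k_2g$ preserves $Y$. It is therefore the product of some $g'\times\mathrm{id}$, with $g'\in C(Y)$, and an element of $C(X|Y)$. So $g$ and $g'\times\mathrm{id}$ have the same class in $\Out(X)$.
\end{proof}

\begin{example}
Let $X=Z\times D^\Gamma$, where $Z$ is ergodic of entropy zero and $D$ is non-trivial. The elements of $C(X|Z)$ are inner, and the only sets they all fix are those of $Z$. By Theorem \ref{main}(3), $Z$ is the Pinsker algebra and $\Inn(X)=C(X|Z)$. Hence $\Out(X)\cong C(Z)$. For instance, for the product of a Bernoulli shift of $\Z$ and an irrational rotation, the universal minimal flow of the centralizer is the circle.
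\end{example}

\section{Bernoulli shifts}

\subsection{A characterization of amenable groups}\label{char}

\begin{theorem}\label{bernoulli}
Let $\Gamma$ be any countably infinite group, and let $X=D^\Gamma$ be a non-trivial Bernoulli shift. The following conditions are equivalent.
\begin{enumerate}
\item $\Gamma$ is amenable.
\item $C(X)$ is finitely L\'evy.
\item $C(X)$ is extremely amenable.
\item $C(X)$ is amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
The trivial factor is a splitting, so every element of $C(X)$ is inner. Thus (1)$\Rightarrow$(2) is a case of Theorem \ref{main}. (Austin's theorem is not needed here, because (B) already gives the chain \eqref{chain}.) The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) hold for all topological groups.

For (4)$\Rightarrow$(1) we use a flow of positive maps, as in de la Harpe's argument for unitary groups \cite{dlH}. Let $\mathcal H=L^2_0(X)$ be the space of functions of mean zero, and write $U_gf=f\circ g$. We have $\mathcal H=\bigoplus_S\mathcal H_S$, where $S$ runs over the non-empty finite subsets of $\Gamma$ and $\mathcal H_S=L^2_0(D)^{\otimes S}$. For $s\in\Gamma$, $U_s\mathcal H_S=\mathcal H_{Ss}$.

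Put $a^s(t)=a(ts)$ for $a\in\ell^\infty(\Gamma)$. Let $\mathcal Q$ be the set of positive unital linear maps $\Phi\colon\ell^\infty(\Gamma)\to\mathcal B(\mathcal H)$ such that
\[
U_s^\ast\Phi(a)U_s=\Phi(a^s)\qquad(s\in\Gamma).
\]
This set is convex, and it is compact under pointwise weak operator convergence. It is non-empty, since we can let $\Phi(a)$ act on $\mathcal H_S$ as the scalar $\abs S^{-1}\sum_{t\in S}a(t)$.

The group $C(X)$ acts affinely on $\mathcal Q$ by $\Phi\mapsto U_g^\ast\Phi(\cdot)U_g$. The action is jointly continuous, because $g\mapsto U_g$ is strongly continuous and the maps in $\mathcal Q$ are uniformly bounded. Let $\Phi$ be a fixed point. Take a unit vector $f\in\mathcal H_{\{e\}}$, and define a mean on $\Gamma$ by $m(a)=\langle\Phi(a)f,f\rangle$. The opposite shift $r_s$ belongs to $C(X)$, and $U_sf=U_{r_s}f$. Therefore
\[
m(a^s)=\langle\Phi(a)U_sf,U_sf\rangle=\langle\Phi(a)U_{r_s}f,U_{r_s}f\rangle=m(a),
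\]
and $\Gamma$ is amenable.
\end{proof}

In particular, for amenable $\Gamma$ the centralizer has a dense locally finite subgroup. By \cite{GTW}, it also has no non-trivial spatial probability-preserving action.

\subsection{A Ramsey theorem for stationary codes}
From now on $\Gamma$ is amenable again. The distance between two observables is the measure of the set where they differ.

\begin{corollary}\label{ramsey}
Let $X$ be a non-trivial Bernoulli shift, and let $\mathcal E$ be the set of observables on $X$ whose process has a prescribed distribution. Let $\mathcal E$ be coloured with finitely many colours. For every finite $S\subset\mathcal E$ and every $\e>0$ there is $g\in C(X)$ such that all the observables $\eta\circ g$, $\eta\in S$, lie within $\e$ of a single colour class.
\end{corollary}

\begin{proof}
Fix $\xi\in S$. For $\eta\in S$ we have $\bar d(\xi,\eta)=0$. Apply Proposition \ref{small} to the trivial splitting and to local approximations of $\xi$ and $\eta$. It gives $\bar d_{Y_n}(\xi,\eta)\to0$ along the chain \eqref{chain}. By Proposition \ref{copy}, $\eta$ is in the closure of the $C(X)$-orbit of $\xi$.

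Let $(K_n)$ be an increasing chain of finite groups witnessing Theorem \ref{bernoulli}(2). Choose $k_\eta\in\bigcup_nK_n$ with $\xi\circ k_\eta$ within $\e/2$ of $\eta$. If there are $r$ colours, then for each $n$ there is a set $A_n\subset K_n$ of measure at least $1/r$ on which the colour of $\xi\circ k$ is constant. For large $n$, the group $K_n$ contains every $k_\eta$, and the $\e/2$-neighbourhood of $A_n$ for $d_\xi$ has measure greater than $1-1/\abs S$. Hence, for some $g\in K_n$, this neighbourhood contains all the elements $k_\eta g$. This $g$ is as required.
\end{proof}

\subsection{The flip}

\begin{theorem}\label{flip}
A free ergodic system $X$ is Bernoulli if and only if the flip $(x_1,x_2)\mapsto(x_2,x_1)$ belongs to $\Inn(X\times X)$.
\end{theorem}

\begin{proof}
If $X$ is Bernoulli, every automorphism of $X\times X$ is inner. Conversely, suppose that the flip is approximately inner. By Lemma \ref{inclusion} it is asymptotically trivial.

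Fix an observable $\xi$ on $X$ and $\e>0$. By (C), choose a splitting $Y$ of $X$ of very small entropy, and regard it as a factor of the first coordinate of $X\times X$. Then there is a joining $((x_1,x_2),(x_1',x_2'))$ over this factor under which $\xi(x_1)\neq\xi(x_2')$ has probability less than $\e$. The point $x_2'$ is independent of $x_1'$, and hence of the $Y$-coordinate of $x_1$. Let $\xi'$ be a local observable within $\e$ of $\xi$, with window $E$. For every finite $F\subset\Gamma$ we obtain
\begin{equation}\label{blocks}
\E\,\T\bigl(\Law((\xi')^F\mid Y),\Law(\xi^F)\bigr)\leq2\e\abs F.
\end{equation}

Let $Z$ be an auxiliary non-trivial Bernoulli shift. Choose a tower $(F_j,V_j)$ over $Z$ whose levels $sV_j$, $s\in F_j^\circ$, have total measure greater than $1-\e$. Let $(x,v)$ be a random point of $X\times Z$, and let $y$ be the $Y$-coordinate of $x$. Given $(y,v)$, the $\xi'$-names of $x$ on the interiors $F_j^\circ t$ of the tiles of $v$ are independent, since they use disjoint sets of Bernoulli coordinates.

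Replace each of these names by a word with law $\Law(\xi^{F_j^\circ})$. To do so, use independent auxiliary randomness and an optimal coupling that depends only on $j$ and, measurably, on $ty$. Put a fixed letter at all remaining places. The new process is jointly stationary with $x$. Since $y$ and $v$ are independent, \eqref{blocks} shows that it differs from the process of $\xi'$ at $e$ with probability at most $3\e$.

Given $(y,v)$, the new words are independent, and their laws do not involve $y$. So the new process has the distribution of a factor of the Bernoulli shift $Z\times[0,1]^\Gamma$. It is within $4\e$ of the process of $\xi$ in the distance $\bar d$. By (B), $X$ is Bernoulli.
\end{proof}

\begin{remark}
If $X$ is a non-Bernoulli $K$-automorphism, then $\Inn(X\times X)$ acts ergodically by Theorem \ref{main}(3), while $\Out(X\times X)$ is non-trivial by Theorem \ref{flip}. So $\Out$ carries information that the Pinsker factor does not. We have not determined which Polish groups arise as $\Out(X)$ for $K$-automorphisms $X$.
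\end{remark}

\section{Non-singular transformations with the uniform topology}

Let $(X,\mu)$ be a non-atomic standard probability space. The uniform topology on $\Aut^\ast(X,\mu)$ is given by the left-invariant metric $\mu\{x\colon\sigma x\neq\tau x\}$. Its right uniformity is given by
\[
d_R(\sigma,\tau)=\mu\{x\colon\sigma^{-1}x\neq\tau^{-1}x\}.
\]
Non-amenability of the subgroup $\Aut(X,\mu)$ is proved in \cite[Subsection 4.3]{GP}. That proof uses the coincidence of the left and right uniformities, which fails in the larger group.

\begin{theorem}
Let $G$ be a subgroup of $\Aut^\ast(X,\mu)$ containing a countable non-amenable group $H$ that acts freely and preserves $\mu$. Then $G$ is not amenable in the uniform topology. In particular, $\Aut^\ast(X,\mu)$ is not.
\end{theorem}

\begin{proof}
Let $\Lambda=\{\lambda_1,\lambda_2,\ldots\}$ be a countable subgroup of $G$ containing $H$. Realize its action on an invariant conull Borel set on which $H$ acts freely. For $x,x'$ in the same $\Lambda$-orbit, let $n$ be the least index with $\lambda_nx\in Hx'$, and define $c(x,x')\in H$ by $x'=c(x,x')\lambda_nx$. The map $c$ is Borel, and $c(x,hx')=h\,c(x,x')$ for $h\in H$.

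For $a\in\ell^\infty(H)$ and $\sigma\in\Lambda$, put
\[
\Psi_\Lambda(a)(\sigma)=\int a\bigl(c(\sigma^{-1}x,x)\bigr)\,d\mu(x).
\]
The map $\Psi_\Lambda$ is linear, positive and unital, and $\Psi_\Lambda(a)$ is $2\|a\|_\infty$-Lipschitz for $d_R$. Since $H$ preserves $\mu$, the substitution $x\mapsto hx$ gives
\[
\Psi_\Lambda(a)(h\sigma)=\Psi_\Lambda\bigl(a(h\,\cdot)\bigr)(\sigma)\qquad(h\in H).
\]

Take the pointwise limit along a cofinal ultrafilter on the directed set of all such subgroups $\Lambda$. The limit is a positive unital map from $\ell^\infty(H)$ to the bounded right uniformly continuous functions on $G$, and it commutes with left translations by $H$. If $G$ were amenable, the latter space would have a left-invariant mean. Composing the two maps would give an invariant mean on $H$, which is impossible.

For the last assertion, let $H$ be a non-abelian free group acting by a Bernoulli shift.
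\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} T. Austin, \emph{Measure concentration and the weak Pinsker property}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{128} (2018), 1--119.

\bibitem{BLR} M. Boyle, D. Lind and D. Rudolph, \emph{The automorphism group of a shift of finite type}, Trans. Amer. Math. Soc. \textbf{306} (1988), 71--114.

\bibitem{Co} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976), 73--115.

\bibitem{DP} A. I. Danilenko and K. K. Park, \emph{Generators and Bernoullian factors for amenable actions and cocycles on their orbits}, Ergodic Theory Dynam. Systems \textbf{22} (2002), 1715--1745.

\bibitem{FST} J. Frisch, T. Schlank and O. Tamuz, \emph{Normal amenable subgroups of the automorphism group of the full shift}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 1290--1298.

\bibitem{GP} T. Giordano and V. Pestov, \emph{Some extremely amenable groups related to operator algebras and ergodic theory}, J. Inst. Math. Jussieu \textbf{6} (2007), 279--315; arXiv:math/0405288.

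\bibitem{GTW} E. Glasner, B. Tsirelson and B. Weiss, \emph{The automorphism group of the Gaussian measure cannot act pointwise}, Israel J. Math. \textbf{148} (2005), 305--329.

\bibitem{GM} M. Gromov and V. D. Milman, \emph{A topological application of the isoperimetric inequality}, Amer. J. Math. \textbf{105} (1983), 843--854.

\bibitem{dlH} P. de la Harpe, \emph{Moyennabilit\'e du groupe unitaire et propri\'et\'e $P$ de Schwartz des alg\`ebres de von Neumann}, Lecture Notes in Math. \textbf{725}, Springer, 1979, 220--227.

\bibitem{Ka} S. Kalikow, \emph{Non-intersecting splitting $\sigma$-algebras in a non-Bernoulli transformation}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 691--705.

\bibitem{KL} D. Kerr and H. Li, \emph{Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem{Mar} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

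\bibitem{MSh} K. Marton and P. C. Shields, \emph{The positive-divergence and blowing-up properties}, Israel J. Math. \textbf{86} (1994), 331--348.

\bibitem{Mau} B. Maurey, \emph{Construction de suites sym\'etriques}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{288} (1979), A679--A681.

\bibitem{MT} J. Melleray and T. Tsankov, \emph{Generic representations of abelian groups and extreme amenability}, Israel J. Math. \textbf{198} (2013), 129--167.

\bibitem{OW} D. S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{PS} V. G. Pestov and F. M. Schneider, \emph{On amenability and groups of measurable maps}, J. Funct. Anal. \textbf{273} (2017), 3859--3874.

\bibitem{Ru} D. J. Rudolph, \emph{The second centralizer of a Bernoulli shift is just its powers}, Israel J. Math. \textbf{29} (1978), 167--178.

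\bibitem{Sch} F. M. Schneider, \emph{Equivariant concentration in topological groups}, Geom. Topol. \textbf{23} (2019), 925--956.

\bibitem{Th} J.-P. Thouvenot, \emph{Quelques propri\'et\'es des syst\`emes dynamiques qui se d\'ecomposent en un produit de deux syst\`emes dont l'un est un sch\'ema de Bernoulli}, Israel J. Math. \textbf{21} (1975), 177--207.

\end{thebibliography}

\end{document}
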